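# Choices, Valuations, and the Size of Noise: A Short Proof of the Attainable-Set Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donoghue, Sprenger, Sung, and Wincelberg (2026) determine which pairs of aggregate choice and valuation shares are compatible with stable preferences. Their central case has symmetric noise that is independent of an arbitrary distribution of preferences, and there the answer is a union of two parallelograms. Their proof uses the Fenchel–Carathéodory theorem and a case analysis of two-type populations. I give a proof that needs neither. It conditions on the size of the noise and uses one fact: enlarging a symmetric shock can at most halve the share favoring either option. I also prove their other four propositions, so the whole characterization is obtained under its original hypotheses.

## 1 Introduction

Experiments going back to Lichtenstein and Slovic (1971) and Grether and Plott (1979) find that the share of people who favor a safe option depends on whether they are asked to choose or to state a value. A gap between the two shares need not mean that preferences have changed. The tasks may be noisy in different ways, and the shares average over different people.

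O'Donoghue, Sprenger, Sung, and Wincelberg (2026), henceforth OSSW, determine exactly which gaps these two forces can produce. Their main theoretical result is a characterization of the attainable pairs of shares under three nested sets of assumptions, stated as their Propositions 1–3. The first and third cases are short. The difficulty lies in Proposition 2, where noise is independent of preferences but preferences are unrestricted, and the attainable set is not convex.

This paper gives a simpler proof of that result. OSSW condition on a person's preference and study mixtures of points on a curve in the plane. I condition instead on the magnitude of the noise. Both shares then become averages of the same real-valued function. Comparing two values of that function gives the boundary of the attainable set, with one line of inequalities for each parallelogram.

Section 2 reviews earlier arguments and identifies what I borrow. Section 3 sets out the model and the results, keeping OSSW's numbering of assumptions and propositions. Section 4 discusses the scope of the argument. All proofs are in the Appendix, where **Section A.2 contains the main proof**. None of them relies on a result of OSSW.

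## 2 Prior Results on Choices versus Valuations

The model and all five propositions below are due to OSSW. Their proof of Proposition 2 is the only one I know of. It has three steps:

1. Identify the shares attainable under given noise distributions with the convex hull of a monotone, centrally symmetric curve.
2. Reduce to a population of two types, using Fenchel's refinement of Carathéodory's theorem for connected sets.
3. Bound two auxiliary functions of the types' four coordinates. The cases depend on which type has more weight, how the types are ordered, and which side of the diagonal the outcome lies on.

Related questions arise for paired choice tasks. McGranaghan et al. (2024) show how unequal noise can separate two choice shares without any difference in preferences. Echenique and Tserenjigmid (2026) study the test that asks whether two choice probabilities lie on the same side of one half. Si (2026) handles heterogeneity through convex hulls of individually rationalizable choice probabilities, which is also the principle behind Proposition 1.

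My ingredients are standard. Treating a symmetric variable as a magnitude with a fair sign is a classical device, and the resulting factor of two is familiar from symmetrization inequalities (Feller, 1971, Section V.5). The two distributions in Example 1 belong to a family used by OSSW. Lemma 1 isolates a reflection calculation that OSSW carry out separately for their Propositions 4 and 5, and that is in the spirit of Birnbaum (1948). The contribution here is the argument of Section A.2, which replaces all three steps above.

## 3 Theoretical Analysis of the Attainable Sets

### 3.1 Individual Behavior

Fix a lottery $X$ and a sure amount $y$. Index the choice task by $c$ and the valuation task by $v$.

**Assumption 0** (stable preferences). Person $i$ brings the same indifference value $y_i^*$ for $X$ to both tasks.

This assumption is maintained throughout. In task $k\in\{c,v\}$, the person favors $y$ when $y_i^*+\varepsilon_k\le y$, where $\varepsilon_k$ is a mean-zero shock with CDF $F_k$. Write
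$$T\equiv y-y_i^*$$
for the underlying advantage of the sure amount. The person then favors $y$ with probability $F_k(T)$.

**Assumption 1** (symmetric noises). Each $F_k$ is continuous and satisfies $F_k(x)+F_k(-x)=1$ for every $x$.

Since $F_k(0)=\frac12$, a person's pair $(F_c(T),F_v(T))$ lies in $S_y\equiv[\frac12,1]^2$ when $T\ge0$, and in $S_X\equiv[0,\frac12]^2$ when $T\le 0$. The diagonal cuts these squares into four triangles:
$$
\begin{aligned}
C_y&\equiv\{(a,b)\in S_y: b\ge a\}, &\qquad C_X&\equiv\{(a,b)\in S_X: b\le a\},\\
V_y&\equiv\{(a,b)\in S_y: b\le a\}, &\qquad V_X&\equiv\{(a,b)\in S_X: b\ge a\}.
\end{aligned}
$$

Two noise distributions suffice for every construction in this paper.

**Example 1.** Let *narrow* noise be uniform on $[-1,1]$, with CDF $N$. Let *wide* noise be uniform on $[-4,-3]\cup[3,4]$, with CDF $W$. Both satisfy Assumption 1, and they take the following values.

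| | $T=-5$ | $T\in[-3,-1]$ | $T\in[1,3]$ | $T=5$ |
|---|---|---|---|---|
| $W(T)$ | $0$ | $1/2$ | $1/2$ | $1$ |
| $N(T)$ | $0$ | $0$ | $1$ | $1$ |

### 3.2 Aggregate Behavior

Across the population, $y_i^*=\mu+\eta$, where $\eta$ has mean zero and CDF $H$. Thus $T$ is a random variable, and the two aggregate shares are
$$\mathbb P_k(y)=\mathbb P(T\ge\varepsilon_k),\qquad k\in\{c,v\}.$$

**Definition 1.** The *attainable set* $\mathcal A$ collects the pairs $(\mathbb P_c(y),\mathbb P_v(y))$ that arise as $\mu$ and the law of $(\eta,\varepsilon_c,\varepsilon_v)$ range over everything the stated assumptions allow.

The first case lets noise vary with preferences.

**Proposition 1.** *If Assumption 1 holds conditionally on $\eta$, the attainable set is $\operatorname{conv}(S_y\cup S_X)$.*

The central case rules out that dependence.

**Assumption 2** (preferences independent of noise). The variable $\eta$ and the pair $(\varepsilon_c,\varepsilon_v)$ are independent.

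**Proposition 2.** *Assumptions 1 and 2 yield the attainable set*
$$\mathcal A=\operatorname{conv}(C_y\cup C_X)\cup\operatorname{conv}(V_y\cup V_X).$$

The first hull is the parallelogram with vertices $(0,0)$, $(\frac12,0)$, $(1,1)$, and $(\frac12,1)$. The second is its reflection in the diagonal. Reading off their slanted sides,
$$
\begin{aligned}
\operatorname{conv}(C_y\cup C_X)&=\{(a,b)\in[0,1]^2:\ b\le 2a,\ \ 1-b\le 2(1-a)\},\\
\operatorname{conv}(V_y\cup V_X)&=\{(a,b)\in[0,1]^2:\ a\le 2b,\ \ 1-a\le 2(1-b)\}.
\end{aligned}
\tag{1}
$$

To see where the factor of two comes from, suppose the shock is $\pm s$ with equal probabilities. Anyone who ever favors $y$ under this shock also favors it under the favorable sign of a larger shock $\pm t$. That sign occurs half the time, so moving from $s$ to $t$ can at most halve the share for $y$. The same is true of the share for $X$. General symmetric noise is a mixture of such shocks, and the proof only needs to select one magnitude from each task.

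The third case restricts preferences as well.

**Assumption 3** (symmetric preferences). $H$ is continuous and satisfies $H(x)+H(-x)=1$ for every $x$.

**Proposition 3.** *Assumptions 1–3 yield the attainable set $S_y\cup S_X$. The pair of shares lies in $S_y$ when $y>\mu$, lies in $S_X$ when $y<\mu$, and equals $(\frac12,\frac12)$ when $y=\mu$.*

### 3.3 Locating the Mean Preference

Propositions 1–3 complete the characterization. OSSW's two remaining propositions add regularity conditions and identify when the offer $y$ equals the mean preference.

**Assumption 4** (unimodal preferences). The variable $\eta$ has a density $h$ whose support is an interval. Whenever $x_1>x_2\ge0$, we have $h(x_1)\le h(x_2)$ and $h(-x_1)\le h(-x_2)$, and these inequalities are strict if $x_1$ is in the support.

**Assumption 5** (ordered noise). Possibly after exchanging the labels $c$ and $v$, $F_v(z)>F_c(z)$ at every $z>0$ with $F_v(z)<1$.

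OSSW also state the mirror condition for $z<0$, which follows from Assumption 1.

**Proposition 4.** *Given Assumptions 1–5, the two shares have a common value in $(0,1)$ exactly when $y=\mu$. That value is $\frac12$.*

The last result conditions on the stated valuation $y_{vi}=y_i^*+\varepsilon_v$.

**Assumption 6** (independent noise). The two shocks are independent of each other.

**Assumption 7** (positive densities). Each $\varepsilon_k$ has a density $f_k$ that is positive on a neighborhood of zero.

As in OSSW, densities of symmetric variables are taken to be even, and conditioning is by Bayes' formula:
$$\mathbb P_c(y\mid y_{vi}=y)=\frac{\mathbb E[F_c(T)f_v(T)]}{\mathbb E[f_v(T)]}.\tag{2}$$
This is defined when the denominator, which is the density of $y_{vi}$ at $y$, is positive and finite.

**Proposition 5.** *Given Assumptions 1–4, 6, and 7, the difference $\mathbb P_c(y\mid y_{vi}=y)-\frac12$ has the same sign as $y-\mu$ wherever it is defined. In particular, it vanishes exactly when $y=\mu$.*

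Both propositions follow from one observation. If $y>\mu$, then an advantage $T=r>0$ is more common than its opposite $T=-r$.

**Lemma 1.** *Impose Assumptions 3 and 4. Let $\varphi$ be an odd function, nonnegative on $(0,\infty)$, with $0<\mathbb E|\varphi(T)|<\infty$. Then $\mathbb E[\varphi(T)]$ has the same sign as $y-\mu$.*

## 4 Discussion

The proof of Proposition 2 explains the shape of the attainable set. The slopes $2$ and $\frac12$ come from the fair sign of a symmetric shock. There are two parallelograms because either of the two selected magnitudes can be the larger.

The proof also shows how little the bound requires. It uses only that each shock is symmetric and independent of $T$. It needs no moments and no continuity. OSSW remark that continuity can be removed at the cost of a longer argument, whereas here the same lines cover both cases.

Finally, nothing depends on $T$ being measured in money. Setting $T=\Omega_i(Y)-\Omega_i(X)$, for a preference index $\Omega_i$ and two options $Y$ and $X$, gives the general versions of the results in OSSW's Appendix C.

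## Appendix A: Proofs

In the constructions below, specifying a law for $T$ determines $\mu=y-\mathbb E[T]$ and $\eta=\mathbb E[T]-T$.

### A.1 Proof of Proposition 1

Conditional on $\eta$, the pair of probabilities lies in $S_y\cup S_X$. Its expectation therefore lies in the closed convex hexagon $\operatorname{conv}(S_y\cup S_X)$.

Conversely, give the types $T=-5,-2,2,5$ the noises $(F_c,F_v)=(W,N)$, and give the types $T=-3,3$ the noises $(N,W)$. By Example 1, these types produce
$$(0,0),\quad(\tfrac12,0),\quad(\tfrac12,1),\quad(1,1),\quad(0,\tfrac12),\quad(1,\tfrac12).$$
These are the six vertices of the hexagon, so varying the population weights fills it. ∎

### A.2 Proof of Proposition 2

*Every attainable pair lies in the union.* Let $a=\mathbb P_c(y)$ and $b=\mathbb P_v(y)$. Exchanging the tasks exchanges the parallelograms, so assume $a\ge b$. By (1), it suffices to show that
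$$a\le 2b\qquad\text{or}\qquad 1-b\le 2(1-a).$$

Let
$$q(r)\equiv\tfrac12\,\mathbb P(T\ge r)+\tfrac12\,\mathbb P(T\ge -r)$$
be the share favoring $y$ under a fair shock $\pm r$. Each $\varepsilon_k$ is symmetric and independent of $T$, so conditioning on its magnitude gives
$$a=\mathbb E\big[q(|\varepsilon_c|)\big],\qquad b=\mathbb E\big[q(|\varepsilon_v|)\big].\tag{3}$$
Hence there are numbers $s,t\ge0$ with $q(s)\ge a$ and $q(t)\le b$.

If $s\le t$, then
$$a\le q(s)\le\mathbb P(T\ge -s)\le\mathbb P(T\ge -t)\le 2q(t)\le 2b.$$
If $t\le s$, then, since $1-q(r)=\frac12\mathbb P(T<r)+\frac12\mathbb P(T<-r)$,
$$1-b\le 1-q(t)\le\mathbb P(T<t)\le\mathbb P(T<s)\le 2\big(1-q(s)\big)\le 2(1-a).$$

*Every pair in the union is attainable.* Give everyone the noises $(F_c,F_v)=(W,N)$. By Example 1, the types $T=-5,-2,2,5$ produce the four vertices of the first parallelogram, so varying their weights fills it. The noises $(N,W)$ give the second. ∎

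### A.3 Proof of Proposition 3

With $d=y-\mu$, the function in (3) is
$$q(r)=\tfrac12H(d-r)+\tfrac12H(d+r).$$
This is nondecreasing in $d$, and it equals $\frac12$ at $d=0$ by Assumption 3. By (3), both shares are therefore at least $\frac12$ when $d\ge0$ and at most $\frac12$ when $d\le0$.

For attainability, let $F_k=\lambda_kN+(1-\lambda_k)W$, with $\lambda_c,\lambda_v\in[0,1]$ chosen freely. If $T$ is uniform on $[1,3]$, then $\mathbb P_k(y)=(1+\lambda_k)/2$, which covers $S_y$. If $T$ is uniform on $[-3,-1]$, then $\mathbb P_k(y)=(1-\lambda_k)/2$, which covers $S_X$. In both cases $\eta$ is uniform on $[-1,1]$, so Assumption 3 holds, including its continuity requirement. ∎

### A.4 Proof of Lemma 1

With $d=y-\mu$, the density of $T$ at $z$ is $h(z-d)$. Pairing $z=r$ with $z=-r$ gives
$$\mathbb E[\varphi(T)]=\int_0^\infty\varphi(r)\,\big[h(r-d)-h(r+d)\big]\,dr.$$
The bracket vanishes if $d=0$ and changes sign when $d$ is replaced by $-d$. So suppose $d>0$.

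For $r>0$ we have $|r-d|<r+d$. By Assumption 4, the bracket is then positive unless both of its terms are zero. The integrand is thus nonnegative, and it is positive wherever $\varphi(r)[h(r-d)+h(r+d)]$ is positive. The latter function has integral $\mathbb E|\varphi(T)|>0$ over $(0,\infty)$, so it is positive on a set of positive measure. Hence $\mathbb E[\varphi(T)]>0$. ∎

### A.5 Proof of Proposition 4

If $y=\mu$, both shares equal $\frac12$ by Proposition 3.

Now suppose that $y\ne\mu$ and that the shares are equal. Let $\varphi=F_v-F_c$, with the labels of Assumption 5. This function is bounded, odd, and nonnegative on $(0,\infty)$, and
$$\mathbb E[\varphi(T)]=\mathbb P_v(y)-\mathbb P_c(y)=0.$$
Lemma 1 forces $\varphi(T)=0$ almost surely.

By Assumptions 1 and 5, $\varphi(z)\ne0$ whenever $z\ne0$ and $0<F_v(z)<1$. Since $T$ has a density, it follows that $F_v(T)\in\{0,1\}$ almost surely. The function $F_v$ is continuous and the support of $T$ is an interval, so $F_v$ is identically $0$ or identically $1$ on that support. The common share is therefore $0$ or $1$. ∎

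### A.6 Proof of Proposition 5

By (2),
$$\mathbb P_c(y\mid y_{vi}=y)-\tfrac12=\frac{\mathbb E[\varphi(T)]}{\mathbb E[f_v(T)]},\qquad\text{where }\varphi=\big(F_c-\tfrac12\big)f_v.$$
The function $\varphi$ is odd and nonnegative on $(0,\infty)$. Assumption 7 gives $F_c(z)\ne\frac12$ for all $z\ne0$, and $T\ne0$ almost surely. So $0<\mathbb E[f_v(T)]<\infty$ implies $0<\mathbb E|\varphi(T)|<\infty$, and Lemma 1 gives the result. ∎
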